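\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\begin{document}

\begin{center}
{\Large\bf Staggered Fermions in Random and Dynamical Gauge Fields:
Any Number of Flavors, an Index on the Cone and Absence of Localization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
Ichinose argued that lattice Dirac fermions in a random $U(N_c)$ gauge
potential become localized at the band center when the number of flavors
$N_f$ is large, by analogy with a massive symmetric phase of many-flavor
lattice QCD. In this paper we treat both systems without approximation.
Let $q$ be the largest power of $2$ dividing $2d$, so that $q=4$ for $d=2$
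and $q=8$ for $d=4$, and suppose that $N_c$ is not a multiple of $q$.
For QCD on a conical lattice of size $L$ we prove that, for every $N_f$ and
every coupling, the pion correlator or a bond correlator is at least of
order $L^{-2(d-1)}$ at a distance of order $L$. For the random fermions on
the infinite flat lattice, the correlator of the local density of states
does not depend on $N_f$. We prove that at every length scale, with
probability bounded below, the band-center propagator is in mean square at
least a constant times the free massless one. Exponential localization is
thus excluded at every disorder strength. The exponent is optimal, and so
is the condition on $N_c$ among hopping models with the same symmetries.

\section{Introduction}

Fermions hopping on a bipartite lattice in a random gauge field have a
chiral symmetry, and the nature of their states at the band center has been
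discussed for a long time. The sigma model predicts extended states in two
dimensions \cite{gade,altland}, but chiral systems can also have localized
phases \cite{motrunich,konig,karcher}. Strips with an odd number of
channels are known to be delocalized \cite{miller,brouwer}. In the plane,
localization has been proved for random flux models near the band edges
\cite{klopp,erdos}.

Ichinose \cite{ichinose} studied $N_f$ flavors in a random $U(N_c)$
potential by using lattice supersymmetry (LSUSY). He described
strong-coupling QCD as an antiferromagnet and found in mean-field theory
that it is disordered for large $N_f/N_c$. From this he concluded that in
$d=2$ the band-center correlator of the local density of states (DoS)
decays exponentially for many flavors. Later work on staggered fermions
supports the restoration of chiral symmetry \cite{forcrand,tomboulis},
although the restored phase appears to be massless \cite{forcrand}.
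Simulations have also found a phase with broken shift symmetry
\cite{cheng}, and it is under discussion whether staggered QCD can be both
massive and symmetric \cite{hasenfratz}.

In this paper we show that $N_c$ modulo $q$ imposes a constraint which no
number of flavors can remove. If $q$ does not divide $N_c$, QCD has no
featureless massive phase, in the precise sense of Eq.~(\ref{alternative}).
For the random fermions we obtain the optimal power-law lower bound
(\ref{main}), which contradicts the exponential decay proposed in
Ref.~\cite{ichinose}. Both results cover $N_c=1,2,3$ in $d=2$ and $d=4$.

These are constraints of the Lieb--Schultz--Mattis type \cite{lsm}.
Delocalization enforced by a symmetry of the ensemble is the idea behind
statistical topological insulators \cite{fulga}. The closest recent work is
Ref.~\cite{panahi}, which argues that an average lattice symmetry forces
power-law correlations and states that a proof is lacking. A rigorous
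constraint for disordered spin chains is given in Ref.~\cite{yi}.
Vafa and Witten bounded Dirac eigenvalues in smooth continuum gauge fields
\cite{vafa}, whereas our fields may be arbitrarily rough. A period four is
familiar from square-lattice antiferromagnets \cite{haldane}, and the index
which we use is related to fractional disclination charges \cite{li} and
to the anomaly of K\"ahler--Dirac fermions \cite{butt}. As far as we know,
the inequalities below are new. They apply also to even $N_c$, where the
counting of odd channels gives nothing.

The paper is arranged as follows. In Sec.~2 we put QCD on a cone and derive
an inequality which holds for each gauge field. In Sec.~3 we turn to the
random fermions. There the independence of the links allows us to dispose
of both the cone and the bond correlator. Section~4 contains the conclusion.

\section{QCD with any number of flavors and an index on the cone}

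We work on the hypercubic lattice with $d\ge2$, and write
$|x|=\max_\mu|x_\mu|$ and $\epsilon(x)=(-1)^{x_1+\cdots+x_d}$.
Naive fermions decompose into identical staggered fields, and we let $N_f$
count these fields. Each has the action $\bar\chi(D+m)\chi$, where for
nearest neighbors
\begin{equation}
D(x,y)=\tfrac12\eta(x,y)U(x,y),\qquad U(y,x)=U(x,y)^\dagger\in U(N_c),
\label{D}
\end{equation}
and $\eta(x,x+\hat\mu)=-\eta(x+\hat\mu,x)=(-1)^{x_1+\cdots+x_{\mu-1}}$.
The operator $D$ is anti-Hermitian, anticommutes with $\epsilon$ and has
operator norm at most $d$. The propagator $G=(D+m)^{-1}$ therefore obeys
$G^\dagger=\epsilon G\epsilon$. Throughout the paper $\|\cdot\|$ is the
Hilbert--Schmidt norm and $\|\cdot\|_1$ is the trace norm. The pion
correlator is
\begin{equation}
\langle\bar\chi^1\chi^2(x)\,\bar\chi^2\chi^1(y)\rangle
=-\epsilon(x)\epsilon(y)C(x,y),\qquad
C(x,y)=\big\langle\|G(x,y)\|^2\big\rangle .
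\label{pion}
\end{equation}

Let $q$ be the largest power of $2$ dividing $2d$. We divide the
coordinates into groups of $q/2$ and let $\rho$ act on each group by
\begin{equation}
(x_1,\dots,x_{q/2})\mapsto(-x_{q/2},x_1,\dots,x_{q/2-1}).
\end{equation}
For $d=2$ this is the rotation by $90^\circ$. In general $\rho$ preserves
$|x|$ and $\epsilon(x)$, and $\rho^{q/2}=-1$. If $0<k<q$, then
$(\rho^k)^j=-1$ for some $j\le q/2$, because $q$ is a power of $2$.
The triangle inequality then gives
\begin{equation}
|x-\rho^kx|\ge 2|x|/d\qquad(0<k<q,\ x\in\mathbb{R}^d).
\label{move}
\end{equation}
In particular $\rho$ acts freely on links and on nonzero sites.

The product of $\eta$ around every plaquette is $-1$. Hence there are signs
$\zeta(x)$, with $\zeta(0)=1$, such that
$\eta(\rho x,\rho y)=\zeta(x)\zeta(y)\eta(x,y)$. The unitary operator
$(\cR\psi)(\rho x)=\zeta(x)\psi(x)$ satisfies
\begin{equation}
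\cR D[U]\cR^{-1}=D[\rho U],\qquad (\rho U)(\rho x,\rho y)=U(x,y).
\end{equation}
Its $q$-th power is a sign function which commutes with $D[1]$ and equals
$1$ at the origin, so $\cR^q=1$. Translations are implemented up to signs
in the same way.

Now take an integer $L\ge2d$. The {\em cone} consists of the sites
$0<|x|\le5L$, with sites and links identified under $\rho$. Its Dirac
operator is $D[U]$, with $\rho U=U$, restricted to $\cR$-invariant fields.
By (\ref{move}) the cone looks locally like $\ZZ^d$ for $L\le|x|\le4L$.
We let the mass $m(x)$ vanish in this region and be positive elsewhere.

Then $D+m$ is invertible for every $U$. Indeed, a null vector $\psi$
vanishes wherever $m>0$, as one sees from the real part of
$(\psi,(D+m)\psi)$. Lift it to $\ZZ^d$ and take a site $y$ of its support
with the largest first coordinate. This coordinate is nonnegative because
the support is symmetric, so $y+\hat1$ is a site of the lattice. The
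equation $D\psi=0$ there gives $\psi(y)=0$, a contradiction. The
determinant is real, and it is positive by continuity from a large constant
mass. Thus QCD with any $N_f$, any real gauge action and any gauge group
in $U(N_c)$ defines a probability measure on $U$.

For a link $e$ with even endpoint $x$ and odd endpoint $y$ we define
\begin{equation}
J_e=\tr D(x,y)G(y,x),\qquad V_e=J_e-\frac{N_c}{2d}.
\end{equation}
At a massless site the equations $DG=GD=1$ give
\begin{equation}
\sum_{e\ni x}V_e=0 .
\label{eom}
\end{equation}
So $V_e$ measures dimerization, and its average vanishes in a massless
state on $\ZZ^d$ with hypercubic symmetry. The quantity
$\langle V_e\overline{V_{e'}}\rangle$ is the correlator of the one-link
bilinears of two different flavors, with their symmetric values subtracted.

Let $S$ be the set of links between $|x|=2L$ and $|x|=2L+1$, and $S'$ the
set between $|x|=3L$ and $|x|=3L+1$. Their sets of endpoints are
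$\partial S$ and $\partial S'$, and $\sigma_e$ is the value of $\epsilon$
at the inner endpoint of $e$. If we multiply (\ref{eom}) by $\epsilon(x)$
and sum over $2L<|x|\le3L$, the interior links cancel and we find
\begin{equation}
\Phi:=\sum_{e\in S}\sigma_eV_e=\sum_{e\in S'}\sigma_eV_e .
\label{Phi}
\end{equation}
We shall show that for {\em every} gauge field
\begin{equation}
\dist\Big(\Phi+\frac{N_c}{q},\ZZ\Big)\le2d^2W,\qquad
W:=\sum_{x\in\partial S}\sum_{y\in\partial S'}\|G(x,y)\|^2 .
\label{cone}
\end{equation}

The fraction comes from counting sites. On $\ZZ^d$ we have
\begin{equation}
\sum_{|x|\le\ell}\epsilon(x)=1\qquad(\ell\mbox{ even}).
\label{count}
\end{equation}
Every site has $2d$ links and the interior links cancel, so the sum of
$\sigma_e$ over the links leaving this cube is $2d$. On the cone it is
$2d/q$, and therefore
\begin{equation}
\sum_{e\in S}\sigma_eJ_e=\Phi+\frac{N_c}{q}.
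\label{fraction}
\end{equation}

The integer comes from an almost idempotent matrix, as for the flow of a
unitary matrix \cite{kitaev}. Any square matrix $A$ satisfies
\begin{equation}
\dist(\tr A,\ZZ)\le2\|A^2-A\|_1 .
\label{idem}
\end{equation}
This is because each eigenvalue obeys
$\min(|\lambda|,|1-\lambda|)\le2|\lambda^2-\lambda|$, and the moduli of the
eigenvalues of $A^2-A$ sum to at most its trace norm.

Let $h$ be the indicator of the slab $2L<|x|\le3L$, and let $h_+$ and $h_-$
be its even and odd parts. Since $hm=0$, the operator
\begin{equation}
P=Gh_+(D+m)=h_-+GB,\qquad B=h_+D-Dh_-,
\end{equation}
is idempotent. The only nonzero entries of $B$ are
$B(x,y)=(h(x)-h(y))D(x,y)$, with $x$ even, $y$ odd and the link in
$S\cup S'$. Let $p_1$ and $p_2$ project on the odd sites of $\partial S$
and $\partial S'$. Then $B=B(p_1+p_2)$, and so
$(p_1+p_2)P(1-p_1-p_2)=0$. It follows that $(p_1+p_2)P(p_1+p_2)$ is
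idempotent too. Its block $A=p_1Pp_1$ therefore satisfies
\begin{equation}
A^2-A=-(p_1GBp_2)(p_2GBp_1).
\end{equation}
Each factor has Hilbert--Schmidt norm at most $d\sqrt W$, so
$\|A^2-A\|_1\le d^2W$. On the other hand,
\begin{equation}
\tr A=\tr(p_1h_-)-\sum_{e\in S}\sigma_eJ_e ,
\end{equation}
and the first term is an integer. With (\ref{fraction}) and (\ref{idem})
this proves (\ref{cone}).

Suppose that $q$ does not divide $N_c$. Then (\ref{cone}) gives
$|\Phi|+2d^2W\ge1/q$. We average over $U$ and use both expressions in
(\ref{Phi}) to obtain
\begin{equation}
\Big(\sum_{e\in S,\,e'\in S'}\sigma_e\sigma_{e'}
\langle V_e\overline{V_{e'}}\rangle\Big)^{1/2}
+2d^2\sum_{x\in\partial S,\,y\in\partial S'}C(x,y)\ \ge\ \frac1q .
\label{sumrule}
\end{equation}
Each sum has $O(L^{2d-2})$ terms. Hence, with a constant $c_d>0$ which
depends only on $d$,
\begin{equation}
\max\Big\{\max_{x\in\partial S,\,y\in\partial S'}C(x,y),\
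\max_{e\in S,\,e'\in S'}\big|\langle V_e\overline{V_{e'}}\rangle\big|\Big\}
\ \ge\ \frac{c_d}{L^{2(d-1)}} .
\label{alternative}
\end{equation}
This holds for every $N_f$ and every gauge coupling.

The surfaces $S$ and $S'$ lie at distances of order $L$ from each other
and from the massive regions. Consider a phase which preserves the lattice
symmetry, and in which correlations and the influence of distant boundaries
decay exponentially. Both entries in (\ref{alternative}) would then be
exponentially small. The disordered phase described in
Ref.~\cite{ichinose} is of this kind, and so it cannot occur when
$q\nmid N_c$, however large $N_f$ is. Equation~(\ref{alternative}) is
compatible with restored chiral symmetry, and with either of the
behaviors seen in Refs.~\cite{forcrand,cheng}.

\section{LSUSY and absence of localization}

We now consider the random fermions on the whole of $\ZZ^d$, with a constant
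mass $m>0$. The band center is the limit $m\to0$. The variables
$U(x,x+\hat\mu)$ are independent and have a common law $\nu$ on $U(N_c)$,
which we only assume to be invariant under $U\to U^\dagger$. This includes
the weight $\exp[(N_c/g)\tr(U+U^\dagger)]$ of Ref.~\cite{ichinose} for
every $g$, its strong-disorder limit (the Haar measure), and the clean
system $U=1$.

In the LSUSY formulation the boson determinant cancels the fermion
determinant for each $U$. The correlator of the local DoS, in the
flavor-exchange channel considered in Ref.~\cite{ichinose}, is therefore
(\ref{pion}) with the average taken over $\nu$. Neither $\nu$ nor $G$
contains $N_f$. Thus for all $N_c$ {\em the correlator is independent of
$N_f$}, and no transition can be driven by the number of flavors. The
effective action of Ref.~\cite{ichinose} loses this cancellation when the
mixed boson--fermion composites are dropped.

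It remains to find how the correlator decays. For an integer $R\ge1$ let
$\Lambda_a$ be the cube $|x-a|\le10R$, and put
\begin{equation}
X_a=\sum_{x\in\Lambda_a}\ \sum_{R\le|y-x|\le20R}\|G(x,y)\|^2 .
\end{equation}
Our main result is the following. {\em Suppose that $q$ does not divide
$N_c$. There are constants $c,p>0$ depending only on $d$, and $\kappa$
depending only on $d$ and $N_c$, such that for every $\nu$, every $R\ge1$
and every $0<m\le e^{-\kappa R}$,}
\begin{equation}
\Prob\{X_a\ge cR^2\}\ge p .
\label{main}
\end{equation}
{\em Moreover, among any $n$ disjoint cubes $\Lambda_a$, at least one has
$X_a\ge cR^2$ with probability at least $1-(1-p)^n$.}

The idea is to imitate the cone by a gauge field which is symmetric far
from the origin but looks locally like a typical sample. Symmetric
approximants to an ensemble have been used for the classification of
disordered phases in Ref.~\cite{zijderveld}. Here we need a local version of
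the statement that $G$ is small. Let $0<\delta\le1$ be a constant to be
fixed at the end. We call $a$ {\em good} if there is a matrix $g$,
supported on $\Lambda_a\times\Lambda_a$, such that
\begin{equation}
fDg=gDf=f,\qquad \sum_{|x-y|\ge R}\|g(x,y)\|^2\le\delta^2R^2 ,
\label{good}
\end{equation}
where $f$ is any function supported in $|x-a|<10R$. This event depends only
on the links in $\Lambda_a$, and its probability does not depend on $a$.

First we show that $X_a<\delta^2R^2/4$ implies that $a$ is good. Fix
$x\in\Lambda_a$. By assumption $\|G(x,y)\|\le R$ when $|y-x|$ equals $R$ or
$R+1$. The equation $G(D+m)=1$ at the site $y$ can be solved for
$G(x,y+\hat1)$, because the links are unitary. It bounds this entry by
$2d+3$ times the largest of $\sqrt{N_c}$ and the entries at $y$ and its
other neighbors. Induction on the first coordinate gives
\begin{equation}
\|G(x,y)\|\le(2d+3)^{2R}\big(R+\sqrt{N_c}\big)\qquad(|y-x|\le R).
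\end{equation}
So the restriction $G_a$ of $G$ to $\Lambda_a\times\Lambda_a$ has
$\|G_a\|\le e^{\kappa'R}$, with $\kappa'=\kappa'(d,N_c)$. For large enough
$\kappa$ and $m\le e^{-\kappa R}$, the matrix $g=G_a(1-mG_a)^{-1}$ exists and
\begin{equation}
\|g-G_a\|\le2m\|G_a\|^2\le\delta/2 .
\end{equation}
Since $fDG_a=f(1-mG_a)$ and $G_aDf=(1-mG_a)f$, this $g$ satisfies
(\ref{good}). Both assertions therefore follow, with $c=\delta^2/4$, once we
show that a site fails to be good with probability at least $p$.

To this end put $L=200dR$, and call $a\in R\ZZ^d$ a {\em center} if
$|a|\le4L$. We construct a random field $U'$ as follows. Links whose
midpoints have norm at most $L$ are sampled independently from $\nu$. The
other links form orbits of $\rho$. We sample one link of each orbit
independently and copy it to the others by $U'(\rho x,\rho y)=U'(x,y)$.
By (\ref{move}), different links of such an orbit are more than $400R$
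apart. Hence in each cube $\Lambda_a$ the field $U'$ has exactly the law
of $U$. We shall prove that for small $\delta$ {\em no realization of $U'$
makes all the centers good}. The union bound then gives the required
estimate, with $p=(1600d+1)^{-d}$.

Suppose on the contrary that all centers are good for $U'$. Let $P_+$ and
$P_-$ project on the even and odd sites. We regard $T=P_+DP_-$ as a map from
odd to even sites, and write $g_a$ for the block $P_-gP_+$ of the matrix in
(\ref{good}). Then $fTg_a=f$ on the even sites and $g_aTf=f$ on the odd
sites. For $|a|>L+10R$ the cube $\Lambda_a$ contains only symmetrized
links, and for these centers we may choose $g_{\rho a}=\cR g_a\cR^{-1}$.

We patch the $g_a$ together with the functions
\begin{equation}
\varphi_a(x)=\prod_\mu\Big(1-\frac{|x_\mu-a_\mu|}{R}\Big)_+,\qquad
\theta_a(x)=\min\Big\{1,\Big(4-\frac{|x-a|}{R}\Big)_+\Big\},
\end{equation}
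where $t_+=\max(t,0)$. We have $\sum_a\varphi_a=1$ for $|x|\le4L$.
The commutators $[\varphi_a,T]$ and $[T,\theta_a]$ have operator norm at
most $d/R$. The rows and columns of the first lie in $|x-a|\le R$, and
those of the second in $3R\le|x-a|\le4R$. We define
\begin{equation}
K=\sum_a\theta_ag_a\varphi_a,\qquad r_+=1-TK,\qquad r_-=1-KT,
\end{equation}
so that $Tr_-=r_+T$ and $r_-K=Kr_+$. The entries of $K$ at short distances
may be very large, and we shall use no bound on them. Below, $O(\cdot)$
refers to the Hilbert--Schmidt norm, with constants depending only on $d$.
Note that the number of centers also depends only on $d$.

Let $\xi_a$ be the indicator of $|x-a|\le R$. By (\ref{good}),
\begin{equation}
Y_a:=[T,\theta_a]g_a\xi_a=O(\delta).
\end{equation}
For centers with $|a-b|\le5R$, expanding the commutator gives
\begin{equation}
Z_{ab}:=(\theta_ag_a-g_b)\xi_a=g_bY_a=O(\delta R).
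\label{Z}
\end{equation}
To get the last estimate, we use the first expression in the rows
$|x-a|>2R$ and the second in the rows $|x-a|\le2R$. In either case only
entries of $g_a$ and $g_b$ at distance at least $R$ occur.

Let $Q$ be the indicator of $|x|\le3L$, and let $b$ be a center with
$|b|\le3L+R$. We then have
\begin{align}
r_+Q&=-\sum_aY_a\varphi_aQ=O(\delta),\label{e1}\\
r_+TQ&=-\sum_aY_a[\varphi_a,T]Q=O(\delta/R),\label{e2}\\
r_-\varphi_b&=-\sum_aZ_{ab}[\varphi_a,T]\varphi_b=O(\delta),\label{e3}\\
KY_b\varphi_b&=Z_{bb}\varphi_b+\sum_aZ_{ab}\varphi_aY_b\varphi_b=O(\delta R).
\label{e4}
\end{align}
Here (\ref{e1}) follows from $\theta_aTg_a\varphi_a=\varphi_a$.
For (\ref{e2}) and (\ref{e3}) we use
$g_a\varphi_aT=\varphi_a+g_a[\varphi_a,T]$, together with
$[T,\theta_a]\varphi_a=0$ and $\sum_a[\varphi_a,T]\varphi_b=0$ respectively.
For (\ref{e4}) we insert $\theta_ag_a\varphi_a=(g_b+Z_{ab})\varphi_a$ and use
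$g_bY_b=Z_{bb}$. Only terms with $|a-b|\le5R$ occur in the last two sums.
Summing over $b$ we obtain
\begin{equation}
r_\pm Q=O(\delta),\qquad Tr_-Q=O(\delta/R),\qquad r_-KQ=O(\delta R).
\label{small}
\end{equation}

Next we use a standard idempotent of index theory \cite{connes}. On the
odd and even sites, in this order, put
\begin{equation}
E=\begin{pmatrix}r_-\\ RT\end{pmatrix}
\begin{pmatrix}r_-&R^{-1}(1+r_-)K\end{pmatrix}
=\begin{pmatrix}r_-^2&R^{-1}(1+r_-)r_-K\\ R\,Tr_-&1-r_+^2\end{pmatrix}.
\label{E}
\end{equation}
The product of the two factors in the opposite order is
$r_-^2+(1+r_-)(1-r_-)=1$, and so $E^2=E$. The operator $F=E-P_+$ connects
only sites at distance at most $20R$. By (\ref{small}), its columns with
$|x|\le5L/2$ form an operator of size $O(\delta)$.

From now on let $h$ be the indicator of $|x|\le2L$, and consider
\begin{equation}
I=\tr hF=\tr hr_-^2-\tr hr_+^2=O(\delta^2).
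\label{I}
\end{equation}
With $K_2=(1+r_-)K$ we have $r_-^2=1-K_2T$ and $r_+^2=1-TK_2$. By cyclicity
of the trace,
\begin{equation}
I=-N_c\sum_xh(x)\epsilon(x)+\tr K_2[h,T].
\label{flux}
\end{equation}
The last term involves only a neighborhood of the surface $|x|=2L$.

Now restrict $T$ and $K$ to the annulus $3L/2<|x|\le5L/2$, and build
$\tilde E$ and $\tilde F$ from the restricted operators by the same
formulas. Again $\tilde E^2=\tilde E$. The rows and columns within distance
$20R$ of the surface $|x|=2L$ are unchanged. The restricted operators
commute with $\cR$, because they involve only symmetrized links and centers
with $|a|>L+10R$. Equation~(\ref{flux}) holds for them with the same last
term, but the sites $|x|\le3L/2$ are missing from the first. By
(\ref{count}),
\begin{equation}
\tr h\tilde F=I+N_c .
\end{equation}

Finally we pass to the cone by means of the projection
$\Pi=q^{-1}\sum_{k=0}^{q-1}\cR^k$, as in the index theorem for coverings
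\cite{atiyah}. For $0<k<q$, the map $\rho^k$ moves each site of the annulus
by more than $20R$, so that $\tr\cR^kh\tilde F=0$. The matrix
$A=\Pi h\tilde Eh$ thus has
\begin{equation}
\tr A=\tr(\Pi hP_+)+\frac{I+N_c}{q},
\end{equation}
where the first trace is taken on the annulus and is an integer. Moreover,
\begin{equation}
A^2-A=-\Pi\,\big[hF(1-h)\big]\big[(1-h)Fh\big].
\end{equation}
Both brackets are $O(\delta)$, so the trace norm is $O(\delta^2)$.
From (\ref{idem}) and (\ref{I}) we conclude that
\begin{equation}
\dist(N_c/q,\ZZ)=O(\delta^2).
\end{equation}
The left side is at least $1/q$. This is a contradiction for a sufficiently
small $\delta$ depending only on $d$, and the proof of (\ref{main}) and of
the statement following it is complete.

Let us draw the consequences. For $0<\alpha\le2$, the quantity
$X_a^{\alpha/2}$ is at most the corresponding sum of
$\|G(x,y)\|^\alpha$. By (\ref{main}) and translation invariance,
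\begin{equation}
\sum_{R\le|x|\le20R}\big\langle\|G(0,x)\|^\alpha\big\rangle
\ \ge\ 21^{-d}p\,c^{\alpha/2}\,R^{\alpha-d}
\qquad(0<m\le e^{-\kappa R}).
\label{moments}
\end{equation}
Thus no fractional moment \cite{aizenman} decays exponentially at the band
center. For $\alpha=2$, the DoS correlator averaged over the shell is at
least of order $R^{-2(d-1)}$. In the two-dimensional model of
Ref.~\cite{ichinose} this reads
\begin{equation}
\liminf_{m\to0}\sum_{R\le|x|\le20R}C(0,x)\ \ge\ \mbox{const}>0
\qquad(4\nmid N_c),
\end{equation}
for all $R$, all $N_f$ and all $g$. Averages of $\|G\|^2$ can be dominated
by rare samples with nearly zero modes, but (\ref{main}) shows that the
slow decay is present in a fixed fraction of the samples.

The power of $R$ in (\ref{main}) is optimal for this class of ensembles.
For $U=1$ the massless propagator is a first difference of the Green
function of a lattice Laplacian. It is $O(|x|^{1-d})$, which gives
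$X_a=O(R^2)$.

The condition on $N_c$ is optimal in the following sense. The proof used
unitarity only to bound the link matrices and their inverses, and it allows
$\cR$ to act also on color as long as $\cR^q=1$. In this wider class there
is a localized model whenever $q$ divides $N_c$. For $N_c=q$, label the
colors by the vectors $v=\pm\hat\mu$ with $\mu\le q/2$, on which $\rho$
acts, and put $|v\rangle=0$ for the other directions. For nearest neighbors
take
\begin{equation}
D(x,y)=\epsilon(x)\big(\,|y-x\rangle\langle x-y|+\lambda\,\big),
\qquad 0<\lambda<\frac1{2d}.
\end{equation}
This operator is anti-Hermitian and invariant under $\rho$, and a unit
translation only changes its sign. Its link matrices are invertible,
because the first term is nilpotent. At $\lambda=0$ we have $D^2=-1$, and the
Neumann series in $\lambda$ shows that $G$ decays exponentially, uniformly
in $m$. Small random perturbations do not change this. Direct sums give
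the other multiples of $q$.

The links need not be strictly independent. Suppose that $U$ is a function
of independent, identically distributed site variables $\omega_x$, and that
this function commutes with translations and with $\rho$. Let $t(R)$ bound
the probability that a link is not determined by the $\omega_x$ within
distance $R$ of its midpoint. If $R^dt(R)\to0$, then (\ref{main}) holds for
large $R$ with $p/2$ in place of $p$. To see this, replace each undetermined
link by $1$. This changes the field in $\Lambda_a$ with probability
$O(R^dt(R))$. For the modified field we construct $U'$ by symmetrizing
$\omega$ outside $|x|\le L$. Each cube still has the correct law, and $U'$
is symmetric beyond distance $L+R$. The rest of the proof is the same with
$L+11R$ in place of $L+10R$. The origin of the measure plays no role here.
Hence, for any $N_f$, a gauge field of QCD which has such a representation
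gives a pion correlator obeying (\ref{moments}) for large $R$, with $p/2$
in place of $p$.

\section{Conclusion}

We have studied staggered fermions in dynamical and in random gauge fields
for an arbitrary number of flavors. In the random system the DoS correlator
is independent of $N_f$, so the transition proposed in
Ref.~\cite{ichinose} does not take place. If $N_c$ is not a multiple of
$q$, the band-center propagator decays in mean square no faster than the
free one, at every scale and every disorder strength. In QCD the same
index forces a slow decay of the pion correlator or of the bond correlator
on the cone, for every $N_f$ and every coupling.

Several questions are left open. When $q$ divides $N_c$ we have not
determined the decay for Haar-distributed links, and the example in Sec.~3
shows that symmetry alone cannot decide it. Our bound is a lower bound, and
the true decay in a strongly disordered system may be slower. We have also
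not shown which alternative in (\ref{alternative}) is realized in QCD.
The inequality (\ref{cone}) holds configuration by configuration, and it
would be interesting to measure $\Phi$ and $W$ in the massive phases of
many-flavor staggered QCD.

\end{document}
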